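\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathfrak M}

\begin{document}

\title{Interpolation sets for bounded analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compact interpolation sets in the maximal ideal space of $H^\infty$ are shown to be exactly the separated $H^\infty$-convex sets. The interpolating sequences of the maximal ideal space are also described.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be the maximal ideal space of the algebra $H^\infty$ of bounded analytic functions in the unit disc $\D$. Functions in $H^\infty$ will be regarded as continuous functions on $\M$. By the Corona Theorem, $\D$ is a dense open subset of $\M$. The pseudohyperbolic distance $|z-w|/|1-\bar wz|$ extends to a metric on $\M$, given by
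\[
\rho(x,y)=\sup\{|f(x)|\colon \|f\|_\infty\le 1,\ f(y)=0\}.
\]
The Gleason part of $x$ is $P(x)=\{y\colon \rho(x,y)<1\}$, and $x$ is called trivial if $P(x)=\{x\}$. We write $\Gamma$ for the set of trivial points and $G=\M\setminus\Gamma$. K.~Hoffman \cite{H} proved that every part contained in $G$ is an analytic disc.

A compact set $E\subset\M$ is called an interpolation set if every continuous function on $E$ is the restriction of a function in $H^\infty$. The basic examples are the closures of the sequences $Z\subset\D$ which satisfy L.~Carleson's condition \cite{C1}
\begin{equation}\label{carleson}
\delta(Z)=\inf_{z\in Z}\ \prod_{w\in Z,\,w\ne z}\rho(z,w)>0 .
\end{equation}
There are two evident obstructions to interpolation. By Schwarz's Lemma, the values at two very close points cannot be prescribed independently. Also, the values of a function on $E$ determine its values on the hull
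\[
\widehat E=\{x\in\M\colon |f(x)|\le \max_E|f| \text{ for all } f\in H^\infty\},
\]
while $C(E)$ has no characters other than the points of $E$. A set is called $s$-separated if $\rho(x,y)\ge s$ for any two distinct points of it, and separated if this holds for some $s>0$. We prove that there are no other obstructions.

\begin{thm}\label{main}
A compact set $E\subset\M$ is an interpolation set if and only if it is separated and
\begin{equation}\label{convex}
\widehat E=E .
\end{equation}
\end{thm}

Neither condition can be omitted. A convergent sequence in $\D$ together with its limit satisfies (\ref{convex}), while the Shilov boundary is $1$-separated and its hull is $\M$. For separated sets, (\ref{convex}) has several equivalent forms, which are given in Section~\ref{equiv}. One of them is that $\widehat E$ contains no nontrivial part. So if interpolation fails on a separated set, its hull contains a whole analytic disc. Another is that $E$ has harmonic measure zero in a suitable sense. In this form Theorem~\ref{main} is an analogue for $H^\infty$ of the Rudin--Carleson Theorem for the disc algebra.

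The study of compact interpolation sets in $\M$ goes back at least to A.~Dufresnoy \cite{D}. Two cases of Theorem~\ref{main} are not new. K.~Izuchi \cite{I2} and H.-M.~Lingenberg \cite{L} treated compact subsets of $G$, for which separation alone is sufficient. For subsets of the Shilov boundary, the result can be deduced from Shilov's Idempotent Theorem and the work of W.~Bade and P.~Curtis on $F$-spaces \cite{BC}. As far as we know, no description was available for general compact sets, or even for compact subsets of $\Gamma$. The difficulty is that (\ref{convex}) is purely qualitative, while interpolation requires uniform estimates.

Sequences in $\M$ have received more attention. S.~Axler and P.~Gorkin \cite{AxG} showed that a sequence which meets each part in a finite set has an interpolating subsequence. Interpolating sequences lying in a part homeomorphic to $\D$ were studied in \cite{GLM} and described in \cite{I1}. See also \cite{I2}, \cite{I3}. Answering a question of Izuchi, R.~Mortini \cite{M} proved that a sequence of trivial points is interpolating if and only if it is discrete, and he gave a sufficient condition for sequences of nontrivial points. Theorem~\ref{seq} below covers all sequences: $\{x_n\}\subset\M$ is interpolating if and only if (\ref{carleson}) holds uniformly for the sequences $\{z_n\}\subset\D$ with each $z_n$ sufficiently near $x_n$.

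The necessity in Theorem~\ref{main} is easy. The proof of the sufficiency has three steps.

\medskip

1. We show that the harmonic measure of a small neighbourhood of $E\cap\Gamma$ is small away from $E\cap\Gamma$, since otherwise an analytic disc would appear in $\widehat E$. A greedy choice of zeros then produces functions which vanish on a given compact subset of $E\cap\Gamma$ and have modulus close to $1$ outside a given neighbourhood of it.

\medskip

2. Each compact subset of $E\cap G$ lies in the closure of a sequence $Z$ satisfying (\ref{carleson}). We show that $\delta(Z)$ can be bounded below independently of the compact subset. If not, a comparison of nearly optimal Blaschke products with harmonic measure would again produce an analytic disc in $\widehat E$.

\medskip

3. The first two steps and the Corona Theorem allow us to separate any two disjoint compact subsets of $E$ by functions of uniformly bounded norm. The passage from separation to interpolation is classical (compare \cite{BC}, \cite{CG}).

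\medskip

Sections~\ref{nec} and~\ref{suf} contain the two halves of the proof. Other forms of condition (\ref{convex}) and some consequences are the subject of Section~\ref{equiv}, and sequences are treated in Section~\ref{sequences}. Throughout, $C$ stands for an absolute constant and $C(t)$ for a constant depending only on $t$, not necessarily the same at each occurrence. Closures are taken in $\M$.

\section{Necessity}\label{nec}

For an open set $V\subset\M$, let $\omega_V$ be the infimum of all nonnegative superharmonic functions in $\D$ which are at least $1$ on $V\cap\D$. This is the harmonic measure of $V\cap\D$. It is superharmonic in $\D$, harmonic in $\D\setminus\overline V$, equal to $1$ on $V\cap\D$, and $0\le\omega_V\le1$. See \cite[Chapter 5]{ArG}. It is monotone and countably subadditive in $V$. If $0<a<1$, $\|f\|_\infty\le1$ and $|f|\le a$ on $V$, comparison with $\log|f|/\log a$ gives
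\begin{equation}\label{two}
|f(z)|\le a^{\omega_V(z)},\qquad z\in\D .
\end{equation}

A compact set $K\subset\M$ will be called \emph{polar} if for every open set $U\supset K$ and every $\varepsilon>0$ there is an open set $V\supset K$ such that $\omega_V\le\varepsilon$ on $\D\setminus U$.

\begin{lem}\label{zeroset}
If $E$ is the set of common zeros of a family of functions in $H^\infty$, then $\widehat E=E$ and $E$ is polar.
\end{lem}

\begin{proof}
The first assertion is clear. Let $U\supset E$ be open. By compactness there are $0<c<1$ and functions $f_1,\dots,f_n$ of norm at most $1$, vanishing on $E$, with $\max_j|f_j|\ge c$ outside $U$. For $0<a<1$ put $V=\{\max_j|f_j|<a\}$. Then (\ref{two}) gives $\omega_V\le\log c/\log a$ on $\D\setminus U$, and this bound tends to $0$ with $a$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Let $E$ be an interpolation set. By the Open Mapping Theorem there is $M\ge1$ such that each $\varphi\in C(E)$ has an extension in $H^\infty$ of norm at most $M\max_E|\varphi|$. Prescribing the values $0$ and $1$ at two points shows that $E$ is $1/M$-separated.

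Let $I$ be the ideal of functions which vanish on $E$. Since $H^\infty/I$ is isomorphic to $C(E)$, a point of $\M$ which annihilates $I$ belongs to $E$. So $E$ is the set of common zeros of $I$, and Lemma~\ref{zeroset} gives (\ref{convex}).
\end{proof}

\section{Sufficiency of Condition (\ref{convex})}\label{suf}

A finite or countable set $Z\subset\D$ with $\delta(Z)>0$ will be called a Carleson sequence, and $b_Z$ will be the Blaschke product with zeros $Z$. We agree that $b_\emptyset=1$, $\delta(\emptyset)=1$ and $\rho(z,\emptyset)=1$. Put
\[
\sigma(z,w)=1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},\qquad
\Sigma(Z)=\sup_{z\in\D}\sum_{w\in Z}\sigma(z,w),
\]
and $L_z(\zeta)=(\zeta+z)/(1+\bar z\zeta)$. Note that
\begin{equation}\label{log}
\sigma\le2\log(1/\rho),\qquad\text{and}\qquad \log(1/\rho)\le C(t)\,\sigma\quad\text{if }\rho\ge t>0 .
\end{equation}
The following known results will be used.

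\begin{enumerate}[(A)]
\item (\cite[Chapters VI and VII]{G}.) The quantity $\Sigma(Z)$ is comparable to the Carleson norm of the measure $\sum_{w\in Z}(1-|w|)\delta_w$. A separated set $Z$ is a Carleson sequence if and only if $\Sigma(Z)<\infty$. Moreover $\Sigma(Z)\le C(\delta)$ if $\delta(Z)\ge\delta$.

\item (The Corona Theorem \cite{C2}.) If $f_0,f_1$ have norm at most $1$ and $|f_0|+|f_1|\ge c>0$ in $\D$, then $h_0f_0+h_1f_1=1$ for some $h_0,h_1\in H^\infty$ of norm at most $C(c)$.

\item (Hoffman \cite{H}; see also \cite[Chapter X]{G}.) The set $G$ is open and is the union of the closures of all Carleson sequences. Each Carleson sequence $Z$ is the union of two sequences $Z_1,Z_2$ with $\delta(Z_i)\ge\delta(Z)^{1/2}$. For each $x\in\M$ there is an analytic map $L_x$ of $\D$ onto $P(x)$ such that $L_{z_\alpha}(\zeta)\to L_x(\zeta)$ whenever a net $\{z_\alpha\}\subset\D$ tends to $x$. If $x\in G$, then $L_x$ is an isometry for $\rho$.

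\item (D.~Su\'arez \cite{S2}.) The compact set $\Gamma$ is totally disconnected.
\end{enumerate}

By (C), each $x\in G$ lies in the closure of Carleson sequences $Z$ with $\delta(Z)$ arbitrarily close to $1$, and these can be taken inside any neighbourhood of $x$. Suppose next that $z_\alpha\to x$ and $w_\alpha\to y$ are nets in $\D$ with $\rho(z_\alpha,w_\alpha)\to t<1$. Write $w_\alpha=L_{z_\alpha}(\zeta_\alpha)$ and pass to a subnet along which $\zeta_\alpha\to\zeta$. By (C) and Schwarz's Lemma, $y=L_x(\zeta)$. Hence
\begin{equation}\label{net}
\rho(x,y)=t\quad\text{if }x\in G .
\end{equation}
Finally, $\rho$ is lower semicontinuous on $\M\times\M$, because $\rho(x,y)$ is the supremum of $\rho(f(x),f(y))$ over $\|f\|_\infty<1$. This has the following consequence.

\begin{enumerate}[(A)]
\setcounter{enumi}{4}
\item If $K_0,K_1$ are compact and $\rho>r$ on $K_0\times K_1$, there are open sets $O_i\supset K_i$ such that $\rho>r$ on $O_0\times O_1$.
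\end{enumerate}

The next lemma gathers three consequences of Hoffman's theory, for which no novelty is claimed.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(a)]
\item There is an increasing function $\kappa$ on $(0,1]$, with $0<\kappa(\delta)\le\delta$ and $\kappa(\delta)\to1$ as $\delta\to1$, such that every Carleson sequence satisfies
\[
|b_Z(z)|\ge\kappa(\delta(Z))\,\rho(z,Z),\qquad z\in\D .
\]
\item Each $x\in G$ has an open neighbourhood $W$ such that $\Sigma(Z)\le C(t)$ for every $t>0$ and every $t$-separated set $Z\subset W\cap\D$.
\item Every sequence in $G$ has a cluster point in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\kappa(\delta)=\sup_{0<r<\delta}r(\delta-r)/(1-\delta r)$. It suffices to consider finite sets $Z$. Let $0<r<\delta=\delta(Z)$. If $w\in Z$ and $\rho(z,w)\le r$, the Schwarz--Pick Lemma applied to $b_{Z\setminus\{w\}}$ gives
\[
|b_Z(z)|\ge\rho(z,w)\,\frac{\delta-r}{1-\delta r}.
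\]
By the minimum principle, $|b_Z(z)|\ge r(\delta-r)/(1-\delta r)$ wherever $\rho(z,Z)\ge r$. These two estimates prove (a).

(b) Take a sequence $Y$ with $x\in\overline Y$ and $\delta(Y)\ge1/2$, and let $W=\{|b_Y|<\kappa(1/2)/2\}$. By (a), for each $w\in Z$ there is $y\in Y$ with $\rho(w,y)<1/2$, and then $\sigma(\cdot,w)\le3\sigma(\cdot,y)$. Each $y$ arises from at most $C(t)$ points $w$. So $\Sigma(Z)\le C(t)\Sigma(Y)$, and (A) applies.

(c) Suppose that $\{x_n\}\subset G$ has no cluster point in $G$. Then a compact subset of $G$ contains $x_n$ for only finitely many $n$. Put $r_k=\exp(-2^{-k})$. We choose indices $n_1<n_2<\dots$ and Carleson sequences $Z_1,Z_2,\dots$ inductively. By (\ref{net}), the closure of
\[
\{z\in\D\colon \rho(z,Z_1\cup\dots\cup Z_{k-1})\le r_k\}
\]
is a compact subset of $G$. Take $x_{n_k}$ outside it, and take $Z_k$ outside it with $x_{n_k}\in\overline{Z_k}$ and $\kappa(\delta(Z_k))\ge r_k$.

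If $z\in Z_k$ and $j\ne k$, then $\rho(z,Z_j)\ge r_j$, so $|b_{Z_j}(z)|\ge r_j^2$. Therefore $Z=\bigcup Z_k$ satisfies $\delta(Z)\ge\prod r_j^2>0$. Now $\overline Z$ is a compact subset of $G$ containing every $x_{n_k}$, a contradiction.
\end{proof}

A finite union of neighbourhoods as in (b) will be called a \emph{sparse} set. Every compact subset of $G$ is contained in a sparse set.

We now extend harmonic measure to $\M$. For $V$ open, $K$ compact and $x\in\M$, put
\[
\omega^*_V(x)=\inf_{N}\ \sup_{N\cap\D}\omega_V,\qquad
\omega^*(x,K)=\inf_{V\supset K}\omega^*_V(x),
\]
where $N$ runs over the neighbourhoods of $x$. Both functions are upper semicontinuous in $x$.

\begin{lem}\label{disc}
Let $F\subset\Gamma$ be compact, and suppose that $\omega^*(x,F)=1$ for some $x\in G$. Then $\omega^*(\cdot,F)=1$ on $P(x)$, and $P(x)\subset\widehat F$.
\end{lem}

\begin{proof}
Let $y=L_x(\zeta)$ and $|\zeta|<r<1$. Since $\rho(x,\cdot)=1$ on $F$, (E) gives open sets $N\ni x$ and $V_0\supset F$ with $\rho>r$ on $N\times V_0$. Let $V$ be open, $F\subset V\subset V_0$. For $z\in N\cap\D$, the function $1-\omega_V\circ L_z$ is nonnegative and harmonic in the disc of centre $0$ and radius $r$. By Harnack's inequality,
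\[
1-\omega_V(L_z(\zeta))\le\frac{r+|\zeta|}{r-|\zeta|}\,(1-\omega_V(z)).
\]
There is a net $z_\alpha\to x$ with $\omega_V(z_\alpha)\to1$, and $L_{z_\alpha}(\zeta)\to y$. So $\omega_V^*(y)=1$ for all such $V$, which means that $\omega^*(y,F)=1$.

Now let $\|f\|_\infty<1$ and $\max_F|f|<a<1$. Applying (\ref{two}) with $V=\{|f|<a\}$ along a net which tends to $y$ and on which $\omega_V\to1$, we get $|f(y)|\le a$. Hence $y\in\widehat F$.
\end{proof}

A separated set contains no nontrivial part. So by Lemma~\ref{disc}, the sufficiency in Theorem~\ref{main} is a consequence of the next statement.

\begin{prop}\label{key}
Let $E\subset\M$ be compact and $s$-separated, $0<s\le1$, and put $F=E\cap\Gamma$. Assume that
\begin{equation}\label{hyp}
\omega^*(x,F)<1\quad\text{for every }x\in G .
\end{equation}
Then $E$ is an interpolation set.
\end{prop}

These hypotheses are in force for the rest of the section. The maximum principle will be used twice in the following form. If $Z\subset\D$ is finite, $0<t<1$, and the open set $V$ contains $\{z\in\D\colon\rho(z,Z)\le t\}$, then
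\begin{equation}\label{max}
\log\frac1{|b_Z(z)|}\le\omega_V(z)\max_{\rho(w,Z)=t}\log\frac1{|b_Z(w)|},\qquad z\in\D\setminus V .
\end{equation}
Indeed, the left hand side is harmonic where $\rho(z,Z)>t$ and vanishes on the unit circle, while $\omega_V$ is superharmonic and equals $1$ where $\rho(z,Z)=t$.

\subsection{First Step} Here we deal with the trivial points of $E$.

\begin{lem}\label{polar}
Every compact set $K\subset F$ is polar.
\end{lem}

\begin{proof}
By Lemma~\ref{basic}(c), an upper semicontinuous function attains its supremum on $G$. So (\ref{hyp}) gives $\theta<1$ such that $\omega^*(x,K)\le\omega^*(x,F)<\theta$ for all $x\in G$. We claim that for every open set $U\supset K$ there is an open set $V$, $K\subset V\subset U$, with
\begin{equation}\label{theta}
\omega_V\le\theta\,\omega_U\quad\text{on }\D\setminus U .
\end{equation}

By (D) there is a set $J$, open and closed in $\Gamma$, with $K\subset J\subset U$. Choose an open set $W\supset J$ whose closure is contained in $U$ and misses $\Gamma\setminus J$. Then $\partial W$ is a compact subset of $G\cap U$. Each $x\in\partial W$ has an open neighbourhood $N_x\subset U$ such that $\omega_{V_x}<\theta$ on $N_x\cap\D$ for some open set $V_x\supset K$. Cover $\partial W$ by finitely many of the sets $N_x$. Let $N$ be their union, and let $V$ be the intersection of $W$ with the corresponding sets $V_x$. Then $\omega_V<\theta=\theta\omega_U$ on $N\cap\D$. Hence the formulas
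\[
v=\omega_V\ \text{ on }(W\cup N)\cap\D,\qquad
v=\min(\omega_V,\theta\omega_U)\ \text{ on }\D\setminus\overline W
\]
agree where both apply, and they define a nonnegative superharmonic function in $\D$. Since $v=1$ on $V\cap\D$, we have $\omega_V\le v$, which proves (\ref{theta}).

Applying the claim repeatedly, we obtain open sets $U\supset V_1\supset V_2\supset\dots\supset K$ with $\omega_{V_k}\le\theta^k$ on $\D\setminus U$.
\end{proof}

To pass from harmonic measure to analytic functions we need a converse of (\ref{two}). It is essential that its constant is absolute.

\begin{lem}\label{greedy}
There is an absolute constant $C_0$ with the following property. Let $A\subset\D$, and let $V$ be an open set containing the discs $\{z\in\D\colon\rho(z,a)\le1/2\}$, $a\in A$. Then there is $g\in H^\infty$, $\|g\|_\infty\le1$, such that
\[
|g|\le1/2\ \text{ on }A,\qquad |g|\ge\exp(-C_0\,\omega_V)\ \text{ on }\D\setminus V .
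\]
\end{lem}

\begin{proof}
By Montel's Theorem, applied to finite sets increasing to a dense subset of $A$, it is enough to treat $A=\{a_1,\dots,a_n\}$. Number the points so that $|a_1|\ge|a_2|\ge\dots\ge|a_n|$. Going through them in this order, keep $a_j$ if the Blaschke product formed with the points already kept has modulus greater than $1/2$ at $a_j$. Let $Z$ be the set of points kept and $g=b_Z$. Clearly $|g|\le1/2$ on $A$. By (\ref{log}),
\begin{equation}\label{oneside}
\sum_{w\in Z,\ w\text{ precedes }z}\sigma(z,w)\le2\log2,\qquad z\in Z .
\end{equation}

We check that $\Sigma(Z)\le C$. Let $I(z)$ be the arc of length $1-|z|$ centred at $z/|z|$ (at $1$ if $z=0$), and let $Q$ be a Carleson square of side $\ell(Q)$. Go through $Z\cap Q$ in the reverse order, and select a point if its arc misses the arcs of the points already selected. The selected points $z_i$ have disjoint arcs, so $\sum(1-|z_i|)\le C\ell(Q)$. Any other point $w\in Z\cap Q$ precedes some $z_i$ with $I(w)\cap I(z_i)\ne\emptyset$. Then $|1-\bar wz_i|\le3(1-|z_i|)$, and therefore
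\[
1-|w|\le9\,(1-|z_i|)\,\sigma(z_i,w).
\]
Now (\ref{oneside}) gives $\sum_{w\in Z\cap Q}(1-|w|)\le C\ell(Q)$, and so $\Sigma(Z)\le C$ by (A).

By (\ref{log}), $\log(1/|g(z)|)\le C_0$ whenever $\rho(z,Z)=1/2$. An application of (\ref{max}) ends the proof.
\end{proof}

When $K$ is a single point, the next lemma is close to the separation theorem of Su\'arez \cite{S1}.

\begin{lem}\label{vanish}
Let $K\subset\Gamma$ be a compact polar set, let $U\supset K$ be open and let $\varepsilon>0$. Then there is $g\in H^\infty$, $\|g\|_\infty\le1$, such that $g=0$ on $K$ and $|g|\ge e^{-\varepsilon}$ on $\D\setminus U$.
\end{lem}

\begin{proof}
For $k=1,2,\dots$ choose an open set $V_k$, $K\subset V_k\subset U$, with $C_0\omega_{V_k}\le2^{-k}\varepsilon$ on $\D\setminus U$. The points of $K$ are trivial, so (E) gives an open set $V_k'\supset K$ with $\rho>1/2$ on $V_k'\times(\M\setminus V_k)$. Let $g_k$ be the function given by Lemma~\ref{greedy} for $A=V_k'\cap\D$ and $V=V_k$, and let $g$ be a limit, uniform on compact subsets of $\D$, of a subsequence of the products $g_1\cdots g_n$. Then $|g|\ge e^{-\varepsilon}$ on $\D\setminus U$. Also $|g|\le2^{-n}$ on $V_1'\cap\dots\cap V_n'\cap\D$. As $\D$ is dense in $\M$, we get $|g|\le2^{-n}$ on $K$ for every $n$.
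\end{proof}

\subsection{Second Step} We turn to the nontrivial points. Given a compact set $K\subset E\cap G$, call a Carleson sequence $Z$ \emph{admissible} for $K$ if it is $s/2$-separated and $K\subset\overline Z$. The existence of such sequences is essentially the result of Izuchi and Lingenberg mentioned in the introduction. We give a proof because the separation constant matters.

\begin{lem}\label{admissible}
Every compact set $K\subset E\cap G$ has an admissible sequence.
\end{lem}

\begin{proof}
Put $\varepsilon_k=2^{-k-1}s$, $k=1,2,\dots$ There is an open set $W_k\supset K$ such that no two points of $W_k\cap\D$ have their distance in $[\varepsilon_k,s/2]$. Otherwise compactness and (\ref{net}) would give two points of $K$ with their distance in this interval. We may assume that the sets $W_k$ decrease and that $\overline{W_1}$ lies in a sparse set.

Since $2\varepsilon_1=s/2$, the relation $\rho(z,w)<\varepsilon_1$ is an equivalence relation on $W_1\cap\D$, and different classes are at distance at least $s/2$. For each class $Q$, those of the sets $\overline{Q\cap W_k}$ which are nonempty are nested compact subsets of $\D$. Choose a point $z_Q$ common to all of them. The set $Z$ of the points $z_Q$ is $s/2$-separated and lies in a sparse set, so it is a Carleson sequence.

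Each point of $Q\cap W_k$ is within $\varepsilon_k$ of $z_Q$. Hence, if a net $\{z_\alpha\}\subset\D$ tends to $x\in K$, then $\rho(z_\alpha,Z)\to0$. By (\ref{net}), $x\in\overline Z$.
\end{proof}

\begin{lem}\label{uniform}
There is $\delta>0$ such that every compact set $K\subset E\cap G$ has an admissible sequence $Z$ with $\delta(Z)\ge\delta$.
\end{lem}

\begin{proof}
Let $N(K)$ be the infimum of $\log(1/\delta(Z))$ over the sequences admissible for $K$. It is finite by Lemma~\ref{admissible}. Suppose that there are compact sets $K_n\subset E\cap G$ with $N_n=N(K_n)\to\infty$. Choose $Z_n$ admissible for $K_n$ with
\begin{equation}\label{almost}
\log(1/\delta(Z_n))\le N_n+1 .
\end{equation}
For each open set $O\supset E$, the sequence $Z_n\cap O$ is still admissible for $K_n$. Therefore
\[
S_n(O)=\Bigl\{z\in Z_n\cap O\colon\sum_{w\in Z_n\cap O,\ w\ne z}\log\frac1{\rho(z,w)}>N_n-1\Bigr\}
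\]
is not empty. These sets increase with $O$, so by compactness there is a point $x_n$ which belongs to $\overline{S_n(O)}$ for every $O$. We have $x_n\in\overline{Z_n}\subset G$. By Lemma~\ref{basic}(c), the sequence $\{x_n\}$ has a cluster point $x\in G$. We will show that $\omega^*(x,F)=1$, contrary to (\ref{hyp}).

Fix an open set $V\supset F$. By (E) there is an open set $V'\supset F$ with $\rho>1/2$ on $V'\times(\M\setminus V)$. The compact set $E\setminus V'$ lies in $G$, so it is contained in a sparse set $W$. Put $O=V'\cup W$ and $Y_n=Z_n\cap V'$. By (\ref{log}) and Lemma~\ref{basic}(b), the points $w\in W$ contribute at most a constant $B$ to the sum defining $S_n(O)$. Here $B$ depends on $W$ and $s$, but not on $n$. Thus
\begin{equation}\label{lower}
\log\frac1{|b_{Y_n}(z)|}\ge N_n-1-B,\qquad z\in S_n(O)\setminus V .
\end{equation}

Let $n$ be so large that $t_n=1/N_n<s/2$. If $w\in Y_n$, the function $\log(1/|b_{Y_n\setminus\{w\}}|)$ is nonnegative and harmonic in the disc $\{\rho(\cdot,w)<s/2\}$. By (\ref{almost}) it is at most $N_n+1$ at $w$. Harnack's inequality shows that on the circle $\{\rho(\cdot,w)=t_n\}$,
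\[
\log\frac1{|b_{Y_n}|}\le A_n:=\log N_n+\frac{s+2t_n}{s-2t_n}\,(N_n+1).
\]
The closed discs bounded by these circles lie in $V$. Applying (\ref{max}) to the finite subsets of $Y_n$, we obtain
\begin{equation}\label{upper}
\log\frac1{|b_{Y_n}(z)|}\le A_n\,\omega_V(z),\qquad z\in\D\setminus V .
\end{equation}

By (\ref{lower}) and (\ref{upper}), and since $\omega_V=1$ on $V\cap\D$, we have $\omega_V\ge(N_n-1-B)/A_n$ on all of $S_n(O)$. The same lower bound then holds for $\omega_V^*(x_n)$. As $A_n/N_n\to1$, it follows that $\omega_V^*(x_n)\to1$, and upper semicontinuity gives $\omega_V^*(x)=1$. The point $x$ does not depend on $V$, so $\omega^*(x,F)=1$.
\end{proof}

\subsection{Third Step} We can now prove Proposition~\ref{key}. We first show that there is a constant $M$, depending only on $s$ and on the number $\delta$ of Lemma~\ref{uniform}, with the following property. For any disjoint compact sets $K_0,K_1\subset E$ and any $\varepsilon>0$, there is $h\in H^\infty$ with
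\begin{equation}\label{separate}
\|h\|_\infty\le M,\qquad |h|\le M\varepsilon\ \text{ on }K_0,\qquad |1-h|\le M\varepsilon\ \text{ on }K_1 .
\end{equation}

By (E) there are open sets $O_i\supset K_i$ with $\rho>s/2$ on $O_0\times O_1$. Lemmas~\ref{polar} and~\ref{vanish} give functions $g_i$ of norm at most $1$ which vanish on $K_i\cap\Gamma$ and satisfy $|g_i|\ge1/2$ on $\D\setminus O_i$. The set $\{x\in K_i\colon|g_i(x)|\ge\varepsilon\}$ is a compact subset of $E\cap G$. By Lemma~\ref{uniform}, it lies in the closure of a sequence $Z_i$ with $\delta(Z_i)\ge\delta$, and we may replace $Z_i$ by $Z_i\cap O_i$. Put $f_i=g_ib_{Z_i}$, so that $|f_i|\le\varepsilon$ on $K_i$.

Each $z\in\D$ satisfies $\rho(z,O_i)\ge s/4$ for at least one index $i$. For that index, Lemma~\ref{basic}(a) gives $|f_i(z)|\ge\kappa(\delta)s/8$. By (B), $h_0f_0+h_1f_1=1$ with $\|h_i\|_\infty\le M$, where $M$ depends only on $s$ and $\delta$. The function $h=h_0f_0$ satisfies (\ref{separate}).

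Let $\mu$ be a regular complex Borel measure on $E$ of total variation $1$. There is a Borel set $T\subset E$ with $|\mu(T)|\ge1/4$. Choose compact sets $K_1\subset T$ and $K_0\subset E\setminus T$ with $|\mu|(E\setminus(K_0\cup K_1))\le\varepsilon$, and take $h$ as in (\ref{separate}). If $\varepsilon$ is small enough, then
\[
\Bigl|\int_Eh\,d\mu\Bigr|\ge|\mu(T)|-M\varepsilon-(M+1)\varepsilon\ge\frac18 .
\]
So $\mu$ has norm at least $1/(8M)$ as a functional on $H^\infty$. This means that the adjoint of the restriction map $H^\infty\to C(E)$ is bounded below, and hence the restriction map is onto. Proposition~\ref{key} and Theorem~\ref{main} are proved. \qed

\section{Equivalent conditions}\label{equiv}

Since Proposition~\ref{key} assumes less than (\ref{convex}), it gives several other descriptions of interpolation sets.

\begin{prop}\label{list}
Let $E\subset\M$ be compact and separated. Each of the following conditions holds if and only if $E$ is an interpolation set:
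\begin{enumerate}[\rm(a)]
\item $\widehat E=E$.
\item $\widehat E$ contains no nontrivial Gleason part.
\item $E$ is polar.
\item $E$ is the set of common zeros of a family of functions in $H^\infty$.
\item The restrictions to $E$ of the functions in $H^\infty$ are dense in $C(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Section~\ref{nec}, an interpolation set satisfies (d), and it trivially satisfies (e). Lemma~\ref{zeroset} shows that (d) implies (a) and (c). If (e) holds and $x\in\widehat E$, then evaluation at $x$ extends to a character of $C(E)$, so $x\in E$. Thus (e) implies (a). Since $E$ is separated, (a) implies (b).

It remains to see that each of (b) and (c) implies (\ref{hyp}). Suppose that $\omega^*(x,E\cap\Gamma)=1$ for some $x\in G$. By Lemma~\ref{disc}, $P(x)\subset\widehat E$, so (b) fails. The same lemma gives $\omega^*(\cdot,E)=1$ on $P(x)$, and $P(x)$ is not contained in the separated set $E$. If $E$ were polar, $\omega^*(\cdot,E)$ would vanish outside $E$. So (c) fails as well.
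\end{proof}

\begin{cor}
\begin{enumerate}[\rm(a)]
\item If all the common zeros of an ideal of $H^\infty$ are trivial points, they form an interpolation set.
\item A separated compact set which is the union of finitely or countably many interpolation sets is an interpolation set.
\end{enumerate}
\end{cor}

\begin{proof}
Subsets of $\Gamma$ are $1$-separated, so (a) follows from Proposition~\ref{list}(d). To prove (b), let $E=\bigcup_{j\ge1}E_j$, let $U\supset E$ be open and let $\varepsilon>0$. Each $E_j$ is polar, so there are open sets $V_j\supset E_j$ with $\omega_{V_j}\le2^{-j}\varepsilon$ on $\D\setminus U$. Their union $V$ contains $E$ and satisfies $\omega_V\le\varepsilon$ on $\D\setminus U$. Hence $E$ is polar.
\end{proof}

\section{Interpolating sequences in the maximal ideal space}\label{sequences}

A sequence $\{x_n\}$ of distinct points of $\M$ is called interpolating if for every bounded sequence $\{w_n\}$ there is $f\in H^\infty$ with $f(x_n)=w_n$ for all $n$. It is called discrete if no $x_n$ lies in the closure of the other points.

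The literal analogue of Carleson's Theorem is false, even for discrete sequences. To see this, index an infinite sequence $Y$ with $\delta(Y)\ge1/2$ as $\{y_{n,k}\colon n,k\ge1\}$, and let $0<\varepsilon_n\le1/8$ tend to $0$. Let $z_{n,k}=L_{y_{n,k}}(\varepsilon_n)$, and let $x_n$ be a cluster point of $\{y_{n,k}\}_k$. Consider the sequence formed by all the points $z_{n,k}$ and $x_n$. It is discrete: the points $z_{n,k}$ are isolated, and the Blaschke product with zeros $\{y_{n,k}\}_k$ vanishes at $x_n$ and is bounded below at the other points. It also satisfies (\ref{carleson}). Indeed, the points $z_{n,k}$ form a Carleson sequence and are at distance $1$ from every $x_m$, while $\prod_{m\ne n}\rho(x_m,x_n)\ge|(b_Y\circ L_{x_n})'(0)|\ge1/2$. However its closure contains both $x_n$ and $L_{x_n}(\varepsilon_n)$, so it is not separated, and the sequence is not interpolating.

The right condition is that (\ref{carleson}) should hold for all nearby sequences in the disc.

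\begin{thm}\label{seq}
Let $\{x_n\}$ be a sequence of distinct points of $\M$ and let $E$ be its closure. The following conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $\{x_n\}$ is interpolating.
\item $\{x_n\}$ is discrete, $E$ is separated and $\widehat E=E$.
\item There are $\delta>0$ and open sets $U_n\ni x_n$ such that, for every choice of points $z_n\in U_n\cap\D$,
\[
\prod_{k\ne n}\rho(z_k,z_n)\ge\delta,\qquad n=1,2,\dots
\]
\end{enumerate}
\end{thm}

We need a version of the Blaschke condition for approximate zeros.

\begin{lem}\label{approx}
Let $M\ge1$, $\|f\|_\infty\le M$, $z\in\D$ and $|f(z)|\ge1/2$. Let $S$ be a set of positive integers, and let $\{z_k\colon k\in S\}\subset\D$ be a $t$-separated sequence of distinct points with $|f(z_k)|\le\exp(-2^k)$. Then
\[
\sum_{k\in S}\sigma(z,z_k)\le C(t)\log(2M).
\]
\end{lem}

\begin{proof}
Composing with $L_z$, we may take $z=0$. Write $|f|=M|b|e^{-u}$, where $b$ is a Blaschke product with zeros $a_j$ and $u$ is nonnegative and harmonic. Then $u(0)\le\log(2M)$ and $\sum(1-|a_j|^2)\le2\log(2M)$. As in Lemma~\ref{basic}(b), the points $z_k$ which are within $1/2$ of some $a_j$ contribute at most $C(t)\log(2M)$ to the sum. For any other point $z_k$, (\ref{log}) and Harnack's inequality give
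\[
2^k\le\log\frac M{|f(z_k)|}\le C\sum_j\sigma(z_k,a_j)+u(z_k)\le\frac{C\log(2M)}{1-|z_k|^2}.
\]
So $\sigma(0,z_k)\le C2^{-k}\log(2M)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
If (a) holds, the sequence is discrete and $E$ is an interpolation set. So (b) follows from Theorem~\ref{main}.

Assume (b). By Theorem~\ref{main}, $E$ is an interpolation set. Let $M$ be as in Section~\ref{nec}. Define $0<r_m<1$ by $1-r_m^2=2^{-m}$, and put $D_m=\{y\in\M\colon\rho(y,x_m)\le r_m\}$. This set is compact, and $D_m\cap E$ is finite by (C), because $E$ is separated.

For each $y\in D_m\cap E$ we choose an open neighbourhood $W_{m,y}$ of $y$. If $y=x_m$, we take it so that $W_{m,y}\cap E=\{x_m\}$. If $y\ne x_m$, then $y\in G$, and we take it as in Lemma~\ref{basic}(b). Choose $f_{m,y}$ of norm at most $M$ with $f_{m,y}(y)=1$ and $f_{m,y}=0$ on $E\setminus W_{m,y}$. Put
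\[
O_m=\bigcup_{y\in D_m\cap E}\{|f_{m,y}|>1/2\}.
\]
The compact set $D_m\setminus O_m$ misses $E$, so it has an open neighbourhood $\Omega_m$ whose closure misses $E$. Now take $U_n\ni x_n$ open and so small that the following finitely many conditions hold. The first can be met by (E), and the others by continuity.
\begin{enumerate}[(i)]
\item $\rho>r_n$ on $U_n\times(\M\setminus(O_n\cup\Omega_n))$.
\item $U_n\cap\Omega_m=\emptyset$ for $m\le n$.
\item $|f_{n,x_n}|>1/2$ on $U_n$.
\item Let $m\le n$ and $y\in D_m\cap E$. If $x_n\in W_{m,y}$, then $U_n\subset W_{m,y}$. Otherwise $|f_{m,y}|<\exp(-2^n)$ on $U_n$.
\end{enumerate}

Let $z_n\in U_n\cap\D$. If $m<n$, then $|f_{m,x_m}(z_m)|>1/2$ and $|f_{m,x_m}(z_n)|<1/4$. By Schwarz's Lemma, $\rho(z_m,z_n)\ge t=1/(8M)$.

Fix $n$, and let $m\le n$ be the least index with $\rho(z_m,z_n)\le r_m$. By (i) and (ii), $z_n\in O_m$, so $|f_{m,y}(z_n)|>1/2$ for some $y\in D_m\cap E$. We split $\sum_k\sigma(z_n,z_k)$ into three parts. The indices $k<m$ contribute at most $\sum2^{-k}\le1$, by the choice of $m$. The indices $k\ge m$ with $x_k\in W_{m,y}$ contribute a single term if $y=x_m$, and at most $C(t)$ otherwise, by (iv) and Lemma~\ref{basic}(b). The remaining indices contribute at most $C(t)\log(2M)$, by (iv) and Lemma~\ref{approx}. So the sum is bounded by a constant depending only on $M$, and (\ref{log}) gives (c).

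Finally assume (c). We use the Corona Theorem in the way familiar from generalized free interpolation (see \cite[Lecture IX]{N}). Put $d_n(z)=\rho(z,U_n\cap\D)$. For each $n$ there is a function $f_n$ of norm at most $1$ with
\[
f_n(x_n)=0,\qquad |f_n(z)|\ge\exp(-2^{-n})\,d_n(z),\quad z\in\D .
\]
If $x_n\in\Gamma$, this follows from Lemma~\ref{vanish}, since a point is polar by Lemma~\ref{zeroset}. If $x_n\in G$, take $f_n=b_{Z_n}$, where $Z_n\subset U_n$, $x_n\in\overline{Z_n}$ and $\kappa(\delta(Z_n))\ge\exp(-2^{-n})$.

For a set $T$ of indices, Montel's Theorem gives $f_T\in H^\infty$ with $|f_T|=\prod_{n\in T}|f_n|$ in $\D$. If $n\in T$, then $|f_T|\le|f_n|$, so $f_T(x_n)=0$. Apply Lemma~\ref{basic}(a) to finitely many points $z_n\in U_n\cap\D$, $n\in T$, and take the infimum over all choices. This gives
\[
|f_T(z)|\ge e^{-1}\prod_{n\in T}d_n(z)\ge e^{-1}\kappa(\delta)\inf_{n\in T}d_n(z).
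\]
By (c), for each $z$ there is at most one index $n$ with $d_n(z)<\delta/2$. So if $S$ is the complement of $T$, then $|f_T|+|f_S|\ge\kappa(\delta)\delta/(2e)$ in $\D$. By (B) there is a function $h_T$ of norm at most $C(\delta)$ with $h_T(x_n)=1$ for $n\in T$ and $h_T(x_n)=0$ for $n\in S$.

A sequence with values in $[0,1]$ has a binary expansion $\sum_j2^{-j}\chi_{T_j}$, and so it is interpolated by $\sum_j2^{-j}h_{T_j}$. By linearity, (a) holds.
\end{proof}

Mortini's theorem is a special case. A discrete sequence of trivial points has pairwise disjoint open neighbourhoods $V_n$. By (E) there are open sets $U_n\ni x_n$ with $\rho>\exp(-2^{-n})$ on $U_n\times(\M\setminus V_n)$, and then (c) holds with $\delta=1/e$.

At the other extreme, if (c) holds and all the points $x_n$ are nontrivial, the sequences $Z_n$ of the last proof satisfy $\delta(\bigcup Z_n)\ge\delta/e$. So a sequence in $G$ is interpolating if and only if it is discrete and lies in the closure of a Carleson sequence. This may be compared with \cite{I1}, \cite{I2} and \cite{I3}.

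\end{document}
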